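\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calS}{\mathcal S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lec}{\preccurlyeq}

\title{The growth of Crouzeix constants on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $p$, the exponent with which Crouzeix's inequality
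deteriorates on $L^p$. The least constant with which the algebraic numerical
range is a spectral set for all operators on $\ell_p^n$ is
\[
        n^{|1-2/p|},
\]
up to a power of $\log n$, uniformly in $1\le p\le\infty$. The upper bound
holds for every algebraic operator of degree $n$ on a subspace of a quotient
of an $L^p$-space, whatever the shape of its numerical range. For
$1<p<\infty$ the lower bound is of the order of the square of the one obtained
from the shift by Blazhko, Homza, Schwenninger, de Vries and Wojtylak. The
main tool is a Bessel inequality for resolvents along a convex curve, which we
derive from the sharp Hausdorff--Young inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Banach space, and let $V(T)$ denote the algebraic
numerical range of an operator $T\in\calB(X)$. We write $\Psi(T)$ for the least
constant such that
\[
        \|f(T)\|\le\Psi(T)\max_{z\in V(T)}|f(z)|\qquad(f\in\C[z]),
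\]
and $\Psi_{\calB(X)}$ for the supremum of $\Psi(T)$ over $\calB(X)$. Crouzeix
\cite{Crouzeix} proved that this supremum is finite for Hilbert space. The
bound $1+\sqrt2$ is due to Crouzeix and Palencia \cite{CP}, and the conjectured
value $2$ was recently obtained by Jin \cite{Jin} and by Lorist and
Schwenninger \cite{LS}.

Blazhko, Homza, Schwenninger, de Vries and Wojtylak \cite{BHDVW} asked how much
of this survives in other norms, and showed that on $\ell_p^n$, $p\ne2$, the
constant must grow with $n$. We find the rate of growth. Throughout,
\[
        \gamma=\Bigl|1-\frac2p\Bigr|.
\]

\begin{theoremA}
There is an absolute constant $C$ such that, for $1\le p\le\infty$ and $n\ge2$,
\[
        \frac1{15}\,n^{\gamma}\le\Psi_{\calB(\ell_p^n)}
        \le C\,n^{\gamma}(1+\log n)^C.
\]
\end{theoremA}

Thus, apart from logarithms, the constant is the \emph{square} of the
Banach--Mazur distance from $\ell_p^n$ to Euclidean space. The upper estimate
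depends only on the algebraic degree, that is, the degree of the minimal
polynomial. Let $\calS_p$ be the class of spaces isometric to a closed subspace
of a quotient of some $L^p(\mu)$.

\begin{theoremB}
There is an absolute constant $C$ with the following property. If
$1\le p\le\infty$, $X\in\calS_p$, and $T\in\calB(X)$ is algebraic of degree at
most $n$, then
\[
        \Psi(T)\le C\,n^{\gamma}(1+\log n)^C.
\]
\end{theoremB}

The exponent is attained by small perturbations of isometries.

\begin{theoremC}
Let $1<p<\infty$ and $n\ge2$. Then
\[
        \sup\bigl\{\Psi(T):T\in\calB(\ell_p^n),\ V(T)\subseteq\overline\D\bigr\}
        \ge\tfrac15\lfloor n/2\rfloor^{\gamma}.
\]
\end{theoremC}

The previous lower bound for $1<p<\infty$ was $n^{\gamma/2}/\sqrt6$, obtained
by testing the nilpotent shift on Rudin--Shapiro polynomials
\cite[Theorem~4.3]{BHDVW}. Kania \cite{Kania}, whose paper is our starting
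point, proved the lower bound $2n-1$ on $\ell_1^n$. He also showed that
$\Psi(T)$ is bounded in terms of the algebraic degree alone, by a recursively
defined constant which grows faster than exponentially, and he asked for the
true order of growth. Theorem~B applies to every Banach space when $p=\infty$,
but its main content is the saving for $1<p<\infty$. We know of no earlier
polynomial upper bound in the literature for $p\neq2$.

The Hilbert-space proofs, beginning with that of Delyon and Delyon \cite{DD},
use the positivity of an operator-valued double-layer potential, which has no
meaning on $L^p$. We instead write $f(T)$ as an integral of high powers of the
resolvent over the exterior of the numerical range. About $n$ hyperbolic unit
cells of the exterior contribute, and each contributes a bounded operator. To
replace $n$ by $n^\gamma$, we show that these operators split a vector into
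pieces whose norms are $q$-summable, where $q=\max\{p,p'\}$.

The splitting is carried out one scale at a time. Repeated Fourier
decompositions of this kind have been used for strongly Kreiss bounded
operators \cite{CCEL,AC,DLV}, with a constant lost at each step. For a general
convex set there may be so many steps that such a loss would change the
exponent. We avoid it by using Gaussian windows, for which the Babenko--Beckner
inequality \cite{Beckner} loses nothing.

Section~2 collects the preliminaries, and Section~3 proves Theorem~C.
Section~4 contains the resolvent estimates and Section~5 the Bessel inequality.
Theorems~B and~A are proved in Section~6.

\section{Preliminaries}

We use the bilinear duality $\langle x,y\rangle$ between $X$ and $X^*$, and
$T^*$ is the Banach-space adjoint. The open disc with centre $w$ and radius $r$
is $D(w,r)$. We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$.
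We put $q=\max\{p,p'\}$, so that $\gamma+2/q=1$.

The following facts are standard; see \cite{BD} and
\cite[Section~2 and Lemma~3.2]{BHDVW}. The set $V(T)$ is the closed convex hull
of the numbers $\langle Tx,y\rangle$ with
$\|x\|=\|y\|=\langle x,y\rangle=1$. It contains the spectrum, it commutes with
affine maps, and $V(T^*)=V(T)$. If $V(A)$ lies in the closed right half-plane,
then
\begin{equation}\label{eq:accretive}
        \|\mathrm e^{-uA}\|\le1\quad(u\ge0),\qquad
        \|(\zeta+A)^{-1}\|\le\frac1{\re\zeta}\quad(\re\zeta>0).
\end{equation}

For $1<p<\infty$, the dual of a space in $\calS_p$ belongs to $\calS_{p'}$.
The geometry of these spaces enters only through the next lemma. Put
\[
        g(u)=(2\pi)^{-1/2}\mathrm e^{-u^2/2},\qquad
        c_q=\Bigl(\int_\R\mathrm e^{-qs^2/2}\,ds\Bigr)^{1/q}\ge\frac12 .
\]

\begin{lemma}\label{lem:geometry}
Let $1<p<\infty$ and $X\in\calS_p$.
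\begin{enumerate}
\item[(i)] For $a,b\in X$,
$\bigl\|\frac{a+b}2\bigr\|^q+\bigl\|\frac{a-b}2\bigr\|^q
\le\max\{\|a\|,\|b\|\}^q$.
\item[(ii)] If $\varphi:[0,\infty)\to X$ is bounded and continuous and
$M\in\R$, then
\[
        \biggl(\int_\R\Bigl\|\int_0^\infty
        g(u-M)\mathrm e^{\mathrm isu}\varphi(u)\,du\Bigr\|^q ds\biggr)^{1/q}
        \le c_q\sup_u\|\varphi(u)\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $X=L^p$, part (i) follows from Clarkson's inequalities \cite{Clarkson}.
Write $\widehat h(s)=\int h(u)\mathrm e^{\mathrm isu}\,du$. Beckner's theorem
\cite{Beckner} says that the norm of the Fourier transform from $L^{q'}(\R)$ to
$L^q(\R)$ is attained at Gaussians; it therefore equals $c_q/\|g\|_{q'}$. Since
$q'\le p\le q$, two applications of Minkowski's integral inequality give, for
$L^p$-valued $h$,
\[
        \|\widehat h\|_{L^q(\R;L^p)}\le\|\widehat h\|_{L^p(L^q(\R))}
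        \le\frac{c_q}{\|g\|_{q'}}\|h\|_{L^p(L^{q'}(\R))}
        \le\frac{c_q}{\|g\|_{q'}}\|h\|_{L^{q'}(\R;L^p)}.
\]
This inequality and (i) pass to subspaces, and they pass to quotients by lifting
vectors and simple functions. For (ii), take $h(u)=g(u-M)\varphi(u)$ for
$u\ge0$ and $h(u)=0$ otherwise.
\end{proof}

Given distinct points $z_1,\ldots,z_N\in\C$, we call $z_i$ a \emph{record} for
$w\in\C$ if $|w-z_i|<|w-z_k|$ for all $k<i$. Each of the numbers
$\dist(w,\{z_1,\ldots,z_i\})$ is the distance from $w$ to a record. The next
lemma is a familiar device from randomised geometric algorithms.

\begin{lemma}\label{lem:records}
Any set of $N\ge2$ points in $\C$ can be ordered so that every $w\in\C$ has
$\lesssim\log N$ records.
\end{lemma}

\begin{proof}
The perpendicular bisectors of pairs of points cut the plane into at most $N^4$
open regions, and the records are the same for all $w$ in a region. Order the
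points uniformly at random. For a fixed region, the events that $z_i$ is a
record are independent and have probabilities $1/i$. The number $R$ of records
thus satisfies $\mathbb E\,2^R=\prod_{i\le N}(1+1/i)=N+1$. Hence some ordering
has $2^R\le N^4(N+1)$ in all regions. Records persist under small perturbations
of $w$, so the bound holds on the bisectors too.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem~C]
By duality we may assume that $1<p\le2$. Put $N=\lfloor n/2\rfloor$ and
$\omega=\mathrm e^{2\pi\mathrm i/N}$, and let
$Y=\ell_p(\mathbb Z_N)\oplus_p\ell_p(\mathbb Z_N)$. Define operators on
$\ell_p(\mathbb Z_N)$ by
\[
        (Sx)(k)=x(k+1),\qquad (Dx)(j)=\omega^jx(j),\qquad
        (Fx)(j)=N^{1/p-1}\sum_kx(k)\omega^{-jk}.
\]
Then $FS=DF$, and $F$ maps the unit vector $e_j=N^{-1/p}(\omega^{jk})_k$ to the
coordinate vector $\delta_j$. On the other hand,
\[
        \|F\|\ge\|F\delta_0\|=N^{2/p-1}=N^\gamma.
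\]
The operators
\[
        U=\begin{pmatrix}S&0\\0&D\end{pmatrix},\qquad
        B=\begin{pmatrix}2I&0\\F&3I\end{pmatrix}
\]
on $Y$ commute, and $U$ is an isometry. If $n$ is odd, extend both by zero on
the remaining coordinate of $\ell_p^n$. For $\kappa>0$ put $T=U(I-\kappa B)$.

We claim that $V(T)\subseteq\overline\D$ when $\kappa$ is small. For a unit
vector $v$ with norming functional $v^*$, and for $|\zeta|=1$, put
\[
        \alpha(\zeta,v)=1-\re\langle\zeta Uv,v^*\rangle\ge0,\qquad
        \beta(\zeta,v)=\re\langle\zeta UBv,v^*\rangle.
\]
These are continuous functions on a compact set. If $\alpha(\zeta,v)=0$, then
$\zeta Uv=v$ by strict convexity, so $v=(ae_j,b\delta_j)$ for some $j$, with
$|a|^p+|b|^p=1$. In that case $\zeta UBv=Bv$ and
\[
        \beta(\zeta,v)=2|a|^p+3|b|^p+\re\langle(0,a\delta_j),v^*\rangle\ge1.
\]
By compactness, $\alpha+\kappa\beta\ge0$ everywhere for all sufficiently small
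$\kappa$. Since $\re\langle\zeta Tv,v^*\rangle=1-\alpha-\kappa\beta$, the claim
follows.

Now put $a=(1-2\kappa)^N$, $b=(1-3\kappa)^N$ and
\[
        f(z)=\frac{a-z^N}{1-az^N}.
\]
This Blaschke product is a uniform limit of polynomials near $\overline\D$. On
$Y$ we have $T^N=(I-\kappa B)^N$ and $(B-2I)(B-3I)=0$, whence
\[
        f(T)|_Y=\frac{a-b}{1-ab}\,(B-2I),\qquad
        \Psi(T)\ge\frac{a-b}{1-ab}\,\|F\|.
\]
The scalar factor tends to $1/5$ as $\kappa\downarrow0$.
\end{proof}

\begin{remark}
Interpolation between $\ell_1$ and $\ell_2$ shows that a function of the cyclic
shift, bounded by one on the circle, has norm at most $N^{\gamma/2}$. The
perturbation above splits each double eigenvalue of $U$ into two, so that a
bounded function can select a different projection at each frequency. Each of
these projections is bounded, but their sum contains the Fourier transform $F$.
\end{remark}

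\section{Resolvents along a convex curve}

We now fix the setting for the proof of Theorem~B. Let $X\in\calS_p$, and
suppose that
\[
        (T-\lambda_1)\cdots(T-\lambda_n)=0,
\]
where the $\lambda_j$ belong to the spectrum of $T$. Roots may be repeated, so
we may and do assume that $n$ exceeds a sufficiently large absolute constant.
Put
\[
        M=\lceil\log n\rceil,\qquad\Lambda=M^5.
\]
We write $a\lec b$ if $a\le CM^Cb$ with an absolute constant $C$.

Let $K=V(T)+\varepsilon\overline\D$, where $\varepsilon>0$; no estimate will
depend on $\varepsilon$. After rescaling, $K$ has diameter one. Its boundary is
a convex $C^1$ curve, with arc length $ds$ and outer unit normal $\nu(\sigma)$.
By convexity, the part of $\partial K$ in any disc of radius $r$ has length at
most $2\pi r$. We use this without further comment.

For $\sigma\in\partial K$ and $t>0$ put
\[
        A_\sigma=\overline{\nu(\sigma)}\,(\sigma-T),\qquad
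        P(\sigma,t)=(I+A_\sigma/t)^{-1}
        =t\nu(\sigma)\bigl(\sigma+t\nu(\sigma)-T\bigr)^{-1}.
\]
The set $V(A_\sigma)$ lies in the open right half-plane. Hence $P=P(\sigma,t)$
is a contraction, and $A_\sigma P=t(I-P)$ gives
\begin{equation}\label{eq:TP}
        \|(T-z)P(\sigma,t)\|\le|\sigma-z|+2t\qquad(z\in\C).
\end{equation}
All results below apply equally to $T^*$, with the same $K$.

The degree enters through the classical device of multiplying the resolvent by
a Blaschke product. Put
$a_j(\sigma)=\overline{\nu(\sigma)}(\sigma-\lambda_j)$, so that
$\re a_j(\sigma)>0$.

\begin{lemma}\label{lem:blaschke}
Let $\sigma\in\partial K$, $a_j=a_j(\sigma)$ and $r>0$. If $|\zeta|\le r$ and
$\zeta\ne-a_j$ for all $j$, then
\[
        \|(\zeta+A_\sigma)^{-1}\|\le\frac nr
        \exp\biggl(4r\sum_{j=1}^n\frac{r/n+\re a_j}{|\zeta+a_j|^2}\biggr).
\]
\end{lemma}

\begin{proof}
Put $\tau=r/n$. For $\re\zeta\ge\tau$ use \eqref{eq:accretive}. The function
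$b(\zeta)=\prod_j(\zeta+a_j)/(\zeta-2\tau-\overline{a_j})$ is unimodular on the
line $\re\zeta=\tau$. The product $b(\zeta)(\zeta+A_\sigma)^{-1}$ is holomorphic
for $\re\zeta\le\tau$ and vanishes at infinity, so its norm is at most $1/\tau$
in that half-plane. It remains to note that $\tau-\re\zeta\le2r$ and
\[
        |b(\zeta)|^{-2}=\prod_{j=1}^n
        \biggl(1+\frac{4(\tau-\re\zeta)(\tau+\re a_j)}{|\zeta+a_j|^2}\biggr).
        \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nodes}
There is a set $Z\subseteq\partial K$ with $n\le|Z|\le2n$ such that
$d(\sigma)=\dist(\sigma,Z)$ satisfies
\begin{equation}\label{eq:small}
        \|P(\sigma,t)^M\|\lesssim n^{-9}
        \Bigl(\frac{\Lambda t}{d(\sigma)}\Bigr)^3
        \qquad\text{whenever }\Lambda t\le d(\sigma).
\end{equation}
Moreover, for every $z\in Z$,
\begin{equation}\label{eq:active}
        \int_{\{\sigma:\ d(\sigma)\le\frac34|\sigma-z|\}}
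        \frac{ds}{|\sigma-z|}\lesssim n.
\end{equation}
\end{lemma}

\begin{proof}
The positive function $\Theta(\sigma)=\sum_j\re a_j(\sigma)/|a_j(\sigma)|^2$,
a sum of double-layer kernels, has integral $2\pi n$ over $\partial K$. Let $Z$
consist of $n$ points cutting $\partial K$ into arcs on each of which $\Theta$
has integral $2\pi$, together with a nearest boundary point to each $\lambda_j$.

Fix $\sigma$ with $d=d(\sigma)>0$. Then $|\sigma-\lambda_j|\ge d/2$ for all
$j$. An arc of length $d/16$ starting at $\sigma$ misses $Z$, so it contains a
point $\sigma'$ with $\Theta(\sigma')\le32\pi/d$. We have
$|a_j(\sigma')|\ge7d/16$, and hence
$|\zeta+a_j(\sigma')|\ge\frac37|a_j(\sigma')|$ for $|\zeta|\le d/4$.
Lemma~\ref{lem:blaschke}, applied at $\sigma'$ with $r=d/4$, shows that the
resolvent of $T$ has norm $\lesssim n/d$ on $D(\sigma',d/4)$, which contains
$D(\sigma,d/8)$. For $\Lambda t\le d$, Cauchy's estimate for the derivative of
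order $M-1$ of the resolvent now gives
\[
        \|P(\sigma,t)^M\|\lesssim n\Bigl(\frac{16t}d\Bigr)^M
        =n\Bigl(\frac{16}\Lambda\Bigr)^M\Bigl(\frac{\Lambda t}d\Bigr)^M.
\]
Since $\Lambda\ge16\mathrm e^{10}$, this proves \eqref{eq:small}.

If $d(\sigma)\le\frac34|\sigma-z|$ and $z'\in Z$ is nearest to $\sigma$, then
$\frac47|z'-z|\le|\sigma-z|\le4|z'-z|$. Each of these at most $2n$ annuli
contributes $\lesssim1$ to \eqref{eq:active}.
\end{proof}

The next lemma separates the scales at one boundary point. Part (i) is an
analogue of Pisier's martingale inequality \cite{Pisier} for resolvents.

\begin{lemma}\label{lem:scales}
Fix $z\in\partial K$, and put $Q_v=P(z,v)(I-P(z,v))$ for $v>0$.
\begin{enumerate}
\item[(i)] For $x\in X$, the function $v\mapsto\|Q_vx\|$ has norm at most
$2\|x\|$ in $L^q(dv/v)$.
\item[(ii)] For $r>0$,
\[
        \int_0^\infty\min\Bigl\{1,\frac rv\Bigr\}\|Q_v\|\,\frac{dv}v
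        \lesssim M\bigl(1+\#\{j:|\lambda_j-z|\le r\}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P_v=P(z,v)$. Since $\|Q_v\|\le2$, part (i) is trivial for $q=\infty$.
Otherwise put $a=P_{2v}x$ and $b=P_va$. The identity
$P_v=\frac12(I+P_v)P_{2v}$ gives
\[
        \frac{a+b}2=P_vx,\qquad Q_vx=(I+P_v)\frac{a-b}2.
\]
By Lemma~\ref{lem:geometry}(i),
$2^{-q}\|Q_vx\|^q\le\|P_{2v}x\|^q-\|P_vx\|^q$. Integration with respect to
$dv/v$ proves (i).

For (ii), the range $v>r$ contributes $\lesssim1$. The numbers
$|a_j(z)|=|\lambda_j-z|$ cut $(0,\infty)$ into intervals, and it suffices to
show that $\int\|Q_v\|\,dv/v\lesssim M$ over each such interval $(r_1,r_2)$.
If $nr_1\le|\zeta|\le r_2/n$, then each term in the exponent of
Lemma~\ref{lem:blaschke}, applied with radius $|\zeta|$, is $\lesssim1/n$. Thus
$\varphi(\zeta)=\zeta(\zeta+A_z)^{-1}$ has norm $\lesssim n$ on this annulus.
Since $Q_v=v\varphi'(v)$, the Laurent expansion of $\varphi$ gives
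\[
        \|Q_v\|\lesssim n^2\Bigl(\frac{r_1}v+\frac v{r_2}\Bigr)
\]
for $2nr_1\le v\le r_2/(2n)$. For the other $v$ this estimate is trivial, and
the cases $r_1=0$ and $r_2=\infty$ are included. Combining it with
$\|Q_v\|\le2$ proves the assertion.
\end{proof}

\section{A Bessel inequality}

The following proposition is the source of the exponent $\gamma$. The points
$\sigma_j$ may be distributed arbitrarily, and the scales $t_j$ need not be
comparable.

\begin{proposition}\label{prop:bessel}
Let $\sigma_j\in\partial K$ and $t_j>0$ for $1\le j\le L$, where $L\le n^2$.
Suppose that no point of $\C$ belongs to more than $\Delta$ of the discs
$D(\sigma_j,\Lambda t_j/2)$. Then
\[
        \bigl\|\bigl(\|P(\sigma_j,t_j)^Mx\|\bigr)_{j}\bigr\|_{\ell_q}
        \lesssim\Delta\Lambda\|x\|\qquad(x\in X).
\]
\end{proposition}

\begin{proof}
The case $q=\infty$ is trivial, so let $q<\infty$.

\smallskip\noindent\emph{Reduction to a flat arc.}
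By comparing areas, each disc meets at most $9\Delta$ discs which are at least
as large. Colouring greedily in order of decreasing radius divides the family
into $\lesssim\Delta$ families of disjoint discs. We also cut $\partial K$ into
$\lesssim\Lambda$ arcs on each of which the normal turns through an angle of at
most $1/\Lambda$. It therefore suffices to prove the inequality with an absolute
constant when the discs are disjoint and $\sigma_1,\ldots,\sigma_L$ lie, in this
order, on one such arc.

Write $P_j=P(\sigma_j,t_j)$ and $\theta=\mathrm e^{-10}$, and define
\[
        \|x\|_j=\max_{1\le k\le M}\theta^{M-k}\|P_j^kx\|.
\]
Then $\|P_j^Mx\|\le\|x\|_j\le\|x\|$, and contractions commuting with $T$ are
contractive for $\|\cdot\|_j$. Say that $j$ is \emph{visible} for $x$ if
$\|x\|_j\ge\theta^M\|x\|$. From
$\|(T-\sigma_j)P_j^kx\|\le t_j(\|P_j^{k-1}x\|+\|P_j^kx\|)$ we obtain
\begin{equation}\label{eq:visible}
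        \|(T-\sigma_j)x\|_j\lesssim t_j\|x\|_j
        \qquad\text{if $j$ is visible for $x$}.
\end{equation}

\smallskip\noindent\emph{The weights.}
For an interval $J\subseteq\{1,\ldots,L\}$, let $r(J)$ be the diameter of
$\{\sigma_j:j\in J\}$. Let $i(J)$ be the unique element of $J$ divisible by the
highest power of two. If $|J|\ge2$ and $j\in J$, put
\[
        b_j(J)=\frac{|\sigma_j-\sigma_{i(J)}|+\Lambda t_j}{r(J)}.
\]
Disjointness of the discs gives $\Lambda t_j\le2r(J)$, so $b_j(J)\le3$. Let
$B_j(J)$ be the maximum of $\sum_lb_j(J_l)$ over all chains of intervals
$J=J_0\supset J_1\supset\cdots$ such that $j\in J_l$, $|J_l|\ge2$ and
$r(J_{l+1})\le r(J_l)/2$. Put $B_j(\{j\})=0$. By definition,
\begin{equation}\label{eq:chain}
        B_j(J)\ge b_j(J)+B_j(J')
        \qquad\text{if $j\in J'\subset J$ and $r(J')\le r(J)/2$}.
\end{equation}
Along a chain, $i(J_l)$ changes at most $\log_2L$ times, because the power of two
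dividing it decreases at each change. While $i(J_l)$ stays fixed, the numbers
$b_j(J_l)\le3$ at least double at each step. Consequently $B_j(J)\lesssim M$.

Put $\beta=C_0M^3/\Lambda$, where $C_0$ is a large absolute constant. We shall
prove, by induction on $|J|$, that
\begin{equation}\label{eq:induction}
        \Bigl(\sum_{j\in J}\mathrm e^{-q\beta B_j(J)}\|x\|_j^q\Bigr)^{1/q}
        \le(1+n^{-3})^{|J|}\|x\|\qquad(x\in X).
\end{equation}
Since $\beta B_j(J)\lesssim1$ and $|J|\le n^2$, this will complete the proof.
The case $|J|\le1$ is clear.

\smallskip\noindent\emph{The inductive step.}
Let $|J|\ge2$, $i=i(J)$ and $h=r(J)/(8M)$. Define
\[
        S(u)=\exp(-uA_{\sigma_i}/h),\qquad
        W_s=\int_0^\infty g(u-M)\mathrm e^{\mathrm isu}S(u)\,du\quad(s\in\R).
\]
By \eqref{eq:accretive} and Lemma~\ref{lem:geometry}(ii),
\begin{equation}\label{eq:beckner}
        \int_\R\|W_sx\|^q\,ds\le c_q^q\|x\|^q.
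\end{equation}
For $j\in J$ write
$\overline{\nu(\sigma_i)}(\sigma_i-\sigma_j)/h=\alpha_j+\mathrm i\xi_j$ with
real $\alpha_j,\xi_j$. Every chord of the arc makes an angle of at most
$1/\Lambda$ with the tangent at $\sigma_i$. Hence $\xi_j$ is monotone in $j$, and
\[
        0\le\alpha_j\le\frac{|\sigma_i-\sigma_j|}{\Lambda h},\qquad
        |\sigma_j-\sigma_k|\le2h|\xi_j-\xi_k|.
\]
It follows that $J_s=\{j\in J:|\xi_j-s|\le M\}$ is either empty or an interval
with $r(J_s)\le r(J)/2$. In particular, $|J_s|<|J|$.

Let $j$ be visible for $x$. We have
$A_{\sigma_i}/h-\mathrm i\xi_j=\alpha_j+\overline{\nu(\sigma_i)}(\sigma_j-T)/h$,
so \eqref{eq:visible} gives
\[
        \|S(u)x-\mathrm e^{-\mathrm iu\xi_j}x\|_j
        \le u\,\|(A_{\sigma_i}/h-\mathrm i\xi_j)x\|_j
        \lesssim u\,\frac{Mb_j(J)}\Lambda\,\|x\|_j.
\]
The integral of $g(u-M)$ over $u<0$ is at most $\mathrm e^{-M^2/2}$. Therefore
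\[
        \|W_sx\|_j\ge\Bigl(\mathrm e^{-(s-\xi_j)^2/2}-\mathrm e^{-M^2/2}
        -C\frac{M^2b_j(J)}\Lambda\Bigr)\|x\|_j.
\]
Take the $L^q$-norm over $|s-\xi_j|\le M$, and recall that $c_q\ge1/2$ and
$M^3b_j(J)/\Lambda\le3/M^2$. We get
\begin{align*}
        \Bigl(\int_{|s-\xi_j|\le M}\|W_sx\|_j^q\,ds\Bigr)^{1/q}
        &\ge\Bigl(c_q-CM\mathrm e^{-M^2/2}-C\frac{M^3b_j(J)}\Lambda\Bigr)\|x\|_j\\
        &\ge c_q(1-n^{-4})\,\mathrm e^{-\beta b_j(J)}\|x\|_j,
\end{align*}
provided that $C_0$, and then $n$, are large enough. Now use \eqref{eq:chain},
the induction hypothesis for $J_s$ and the vector $W_sx$, and finally
\eqref{eq:beckner}:
\begin{align*}
        \sum_{j\text{ visible}}\mathrm e^{-q\beta B_j(J)}\|x\|_j^q
        &\le\frac1{c_q^q(1-n^{-4})^q}\int_\R\sum_{j\in J_s}
        \mathrm e^{-q\beta B_j(J_s)}\|W_sx\|_j^q\,ds\\
        &\le\frac{(1+n^{-3})^{q(|J|-1)}}{(1-n^{-4})^q}\,\|x\|^q.
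\end{align*}
The other indices contribute at most $n^2\theta^M\|x\|\le n^{-8}\|x\|$ to the
left-hand side of \eqref{eq:induction}. As
$(1-n^{-4})^{-1}+n^{-8}\le1+n^{-3}$, the induction is complete.
\end{proof}

\section{The upper bound}

Let $f$ be a polynomial with $|f|\le1$ on $K$, and put $m=4M$. Equip
$\partial K\times(0,\infty)$ with the measure $d\mu=ds\,dt/t^2$. For
$\re a\ge0$, $a\ne0$, we have
\begin{equation}\label{eq:primitive}
        \frac d{dt}\,\frac1a\Bigl(\frac t{t+a}\Bigr)^{m-1}
        =\frac{m-1}{t^2}\Bigl(\frac t{t+a}\Bigr)^m.
\end{equation}
Thus $A_\sigma^{-1}=(m-1)\int_0^\infty P(\sigma,t)^m\,dt/t^2$, and Cauchy's
formula becomes a reproducing formula of Calder\'on type:
\begin{equation}\label{eq:calderon}
        f(T)=\frac1{2\pi}\int_{\partial K}f(\sigma)A_\sigma^{-1}\,ds
        =\frac{m-1}{2\pi}\iint f(\sigma)P(\sigma,t)^m\,d\mu.
\end{equation}
The integral converges absolutely, because $A_\sigma^{-1}$ is bounded on
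$\partial K$.

Order the set $Z$ of Lemma~\ref{lem:nodes} as in Lemma~\ref{lem:records}, so
that every point has $\lesssim M$ records. Put $Z_i=\{z_1,\ldots,z_i\}$ and
\[
        \ell_1=\Lambda^2,\qquad\ell_i=\dist(z_i,Z_{i-1})\quad(i\ge2),\qquad
        r_i=\ell_i/\Lambda^2.
\]
Define $\rho=\rho(\sigma,t)=\max\{\Lambda t,d(\sigma)\}$ and the \emph{cones}
\[
        \calC_i=\{(\sigma,t):|\sigma-z_i|\le2\rho,\ \rho\le r_i\}.
\]
For every $(\sigma,t)$ there is a least index $i$ with $|\sigma-z_i|\le2\rho$.
On $\calC_k$ this index is $k$, so the cones are disjoint. A point outside all
the cones either has $\rho>1$, or its index $i$ is at least two and
\begin{equation}\label{eq:outside}
        r_i<\rho\le1,\qquad
        |\sigma-z_i|\le2\rho<\dist(\sigma,Z_{i-1})\le|\sigma-z_i|+\ell_i.
\end{equation}
We estimate the two parts of \eqref{eq:calderon} separately.

\subsection{The complement of the cones}

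\begin{lemma}\label{lem:outside}
If $E$ is the complement of $\bigcup_i\calC_i$, then
$\bigl\|\iint_EfP^m\,d\mu\bigr\|\lec n^\gamma$.
\end{lemma}

\begin{proof}
We first discard three sets. If $\rho>1$, then $t>1/\Lambda$, and this set has
measure $\lesssim\Lambda$.

Next consider the points satisfying \eqref{eq:outside} with
$\Lambda t<d(\sigma)$, so that $\rho=d(\sigma)$. Fix $i$ and write
$u=|\sigma-z_i|$. By \eqref{eq:small}, the integral of $\|P^m\|$ in the variable
$t$ is $\lesssim n^{-9}\Lambda/d(\sigma)$. If $u\le2\ell_i$, we use
$d(\sigma)>r_i$ to get $\int ds/d(\sigma)\lesssim\Lambda^2$. If $u>2\ell_i$,
then \eqref{eq:outside} gives $u/2\le d(\sigma)<3u/4$, and
$\int ds/d(\sigma)\lesssim n$ by \eqref{eq:active}. The total over all $i$ is
$\lesssim1$.

Thirdly, consider the points satisfying \eqref{eq:outside} with
$\rho=\Lambda t>n\ell_i$. Here $u\ge n\ell_i$ and
$u\le2\Lambda t\le u+\ell_i$. For fixed $i$ these points have measure at most
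\[
        \int_{u\ge n\ell_i}\frac{2\Lambda\ell_i}{u^2}\,ds\lesssim\frac\Lambda n,
\]
so that together they contribute $\lesssim\Lambda$.

On the remaining set $E'$ we have \eqref{eq:outside} and
$r_i<\rho=\Lambda t\le n\ell_i$. For each integer $k\le0$, cut $\partial K$ into
arcs of length between $2^k$ and $2^{k+1}$. Call the product of such an arc with
$[2^k,2^{k+1})$ a \emph{cell}; its measure is at most one. Each $i$ accounts for
$\lesssim M$ values of $k$, and for $\lesssim\Lambda$ cells with a given $k$.
Hence $E'$ meets $L\lesssim nM\Lambda$ cells, and $L\le n^2$.

Let $x\in X$ and $y\in X^*$ be unit vectors. In the $j$-th of these cells choose
$(\sigma_j,t_j)\in E'$ at which $|\langle P^mx,y\rangle|$ is at least half its
supremum over the part of $E'$ in that cell. Suppose that
$w\in D(\sigma_j,\Lambda t_j/2)$, and let $i$ be the index of $(\sigma_j,t_j)$.
By \eqref{eq:outside},
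\[
        \Lambda t_j\le\dist(w,Z_{i-1})\le2\Lambda^3t_j.
\]
There are $\lesssim M$ possible values of $\dist(w,Z_{i-1})$. So there are
$\lec1$ possible values of $k$, and $\lesssim\Lambda$ possible cells for each.
Proposition~\ref{prop:bessel} therefore applies to $T$ and to $T^*$ with
$\Delta\lec1$. Writing $P_j=P(\sigma_j,t_j)$ and using H\"older's inequality
with $\gamma+2/q=1$, we conclude that
\[
        \iint_{E'}|\langle P^mx,y\rangle|\,d\mu
        \le2\sum_{j=1}^L\|P_j^Mx\|\,\|(P_j^M)^*y\|
        \lec L^\gamma\lec n^\gamma.\qedhere
\]
\end{proof}

\subsection{The cones}

A cone contains infinitely many scales, and here we need the cancellation which
comes from the analyticity of $f$. Put
\[
        G_i=\iint_{\calC_i}fP^m\,d\mu,\qquad
        \psi_i=P(z_i,\Lambda r_i)^M,\qquad
        n_i=\#\{j:|\lambda_j-z_i|\le r_i\}.
\]

\begin{lemma}\label{lem:cone}
For $x\in X$ and $y\in X^*$,
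\[
        |\langle G_ix,y\rangle|\lec(1+n_i)^\gamma\,\|\psi_ix\|\,\|\psi_i^*y\|.
\]
\end{lemma}

\begin{proof}
Drop the index $i$, and write $A=A_z$ and $\tau=\Lambda r$. Then
$G=\psi H\psi$, where
\[
        H=\iint_{\calC}f\,\Phi\,d\mu,\qquad
        \Phi=P(\sigma,t)^m(I+A/\tau)^{2M}.
\]
With $Q_v$ as in Lemma~\ref{lem:scales}, we shall show that
\begin{equation}\label{eq:HQ}
        \|HQ_v\|\lec\min\{1,r/v\}\qquad(v>0).
\end{equation}
This suffices. Indeed, $\int_0^\infty a^4(1+a)^{-8}\,da/a=1/140$, so the
holomorphic calculus of $A$ gives $I=140\int_0^\infty Q_v^4\,dv/v$. Hence
\[
        |\langle Gx,y\rangle|\lec\int_0^\infty\min\{1,r/v\}\|Q_v\|\,
        \|Q_v\psi x\|\,\|Q_v^*\psi^*y\|\,\frac{dv}v.
\]
The function $\min\{1,r/v\}\|Q_v\|$ is bounded by two. By
Lemma~\ref{lem:scales}(ii), its norm in $L^{1/\gamma}(dv/v)$ is
$\lec(1+n_i)^\gamma$. H\"older's inequality and Lemma~\ref{lem:scales}(i), for
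$T$ and for $T^*$, then give the assertion.

\smallskip\noindent\emph{Estimates for the integrand.}
Put $\omega=\Lambda t/\rho\le1$. By \eqref{eq:small},
$\|P^M\|\lesssim\omega^3$. On $\calC$, \eqref{eq:TP} gives $\|AP\|\le4\rho$, and
so $\|P(I+A/\tau)\|\le1+4/\Lambda$. Powers of this bound up to the $2M$-th are
$\lesssim1$. Since $m=4M$, it follows that
\begin{equation}\label{eq:APhi}
        \|A\Phi\|\lesssim\rho\,\omega^3.
\end{equation}
Let $a=\overline{\nu(\sigma)}(\sigma-z)$ and $\chi=t/(t+a)$. Since $\re a\ge0$
and $|a|\ge d(\sigma)$, we have $|\chi|\le\min\{1,t/|a|\}\le\omega$. The
resolvent identity reads $P-\chi=-\overline{\nu(\sigma)}\nu(z)\,t^{-1}\chi PA$.
Therefore $\Phi-\chi^m=\Phi'A$, where
\[
        \Phi'=-\frac{\overline{\nu(\sigma)}\nu(z)}t
        \sum_{k=1}^{m}P^{k}\chi^{m+1-k}
        +\frac1\tau\sum_{k=0}^{2M-1}P^m(I+A/\tau)^k.
\]
Every summand has norm $\lesssim\omega^3$. As $\omega/t=\Lambda/\rho$ and
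$\tau\ge\rho$,
\begin{equation}\label{eq:Phiprime}
        \|\Phi'\|\lec\omega^2/\rho.
\end{equation}
Finally, for every $R>0$,
\begin{equation}\label{eq:slice}
        \iint_{\calC\cap\{R/2<\rho\le R\}}\omega^2\,d\mu\lesssim\Lambda,
\end{equation}
because on this set $|\sigma-z|\le2R$, $t\le R/\Lambda$ and
$\omega^2/t^2\le4\Lambda^2/R^2$.

We have $Q_v=v^{-1}AP(z,v)^2$ and $\|AQ_v\|\le4v$. Summing \eqref{eq:slice} over
dyadic values of $R$, we obtain from \eqref{eq:APhi} and \eqref{eq:Phiprime}
\[
        \iint_{\calC\cap\{\rho\le v\}}\|\Phi Q_v\|\,d\mu\lec\min\{1,r/v\},\qquad
        \iint_{\calC\cap\{\rho>v\}}\|(\Phi-\chi^m)Q_v\|\,d\mu\lec1.
\]
The set $\calC\cap\{\rho>v\}$ is empty if $v\ge r$. Thus \eqref{eq:HQ} is
reduced to the scalar estimate
\begin{equation}\label{eq:scalar}
        \Bigl|(m-1)\iint_{\calC\cap\{\rho>v\}}f\chi^m\,d\mu\Bigr|\lec1
        \qquad(0<v<r).
\end{equation}

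\smallskip\noindent\emph{The scalar estimate.}
Fix $\sigma\ne z$, and put $u=|\sigma-z|=|a|$. The set of admissible $t$ is
empty unless $u\le2r$ and $d(\sigma)\le r$. In that case it is an interval with
endpoints $t_0$ and $r/\Lambda$. Here $t_0=0$ if $d(\sigma)\ge u/2$ and
$d(\sigma)>v$, and $t_0=\max\{v,u/2\}/\Lambda$ otherwise. By
\eqref{eq:primitive}, the integral of $(m-1)\chi^m/t^2$ over this interval is
\[
        Y(\sigma)=\frac{\chi(r/\Lambda)^{m-1}-\chi(t_0)^{m-1}}a.
\]
Suppose that $u\le2v$. If $t_0=0$, then $u\ge d(\sigma)>v$ and $|Y|\le2/v$.
Otherwise $t_0=v/\Lambda$ and $|Y|\le m\Lambda/v$. These $\sigma$ thus
contribute $\lec1$. So do those with $r/\Lambda\le u\le2r$, since
$|Y|\le2/u$.

There remains the set $\Sigma=\{\sigma\in\partial K:2v<u<r/\Lambda\}$, on which
the interval is non-empty. Here $|1-\chi(r/\Lambda)^{m-1}|\le m\Lambda u/r$.
Moreover, $t_0=0$ unless $d(\sigma)<u/2$, and in the latter case
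$|\chi(t_0)|^{m-1}\le(2\Lambda)^{1-m}\le1/n$. By \eqref{eq:active},
\[
        \int_\Sigma|Y-1/a|\,ds\lesssim m.
\]
The main term is
\[
        \int_\Sigma\frac{f(\sigma)}a\,ds
        =-\mathrm i\int_\Sigma\frac{f(\sigma)}{\sigma-z}\,d\sigma.
\]
Apply Cauchy's theorem to the part of $K$ in the annulus
$2v<|w-z|<r/\Lambda$. It replaces $\Sigma$ by arcs of the two boundary circles,
so the modulus of this term is at most $4\pi$. This proves \eqref{eq:scalar}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
If $w\in D(z_i,\ell_i/2)$, then $z_i$ is a record for $w$. No point therefore
belongs to more than $CM$ of these discs. This has two consequences. First,
$\sum_in_i\lesssim nM$. Secondly, Proposition~\ref{prop:bessel} applies to the
pairs $(z_i,\Lambda r_i)$ with $\Delta\lesssim M$. For unit vectors $x$ and $y$,
Lemma~\ref{lem:cone} and H\"older's inequality now give
\[
        \sum_i|\langle G_ix,y\rangle|
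        \lec\Bigl(\sum_i(1+n_i)\Bigr)^\gamma
        \bigl\|(\|\psi_ix\|)_i\bigr\|_{\ell_q}
        \bigl\|(\|\psi_i^*y\|)_i\bigr\|_{\ell_q}
        \lec n^\gamma.
\]
Together with Lemma~\ref{lem:outside} and \eqref{eq:calderon}, this shows that
$\|f(T)\|\lec n^\gamma\max_K|f|$ for every polynomial $f$. Let
$\varepsilon\downarrow0$ in the definition of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Every operator on $\ell_p^n$ has degree at most $n$, so the upper bound is a
case of Theorem~B. For $1<p<\infty$ the lower bound follows from Theorem~C,
since $\lfloor n/2\rfloor\ge n/3$. For $p=1$ the stronger bound $2n-1$ is given
by the matrices in the proof of \cite[Proposition~3.1]{Kania}, and their
adjoints settle $p=\infty$.
\end{proof}

\begin{remark}
We have not tried to minimise the power of the logarithm. Because of this
factor, Theorem~B does not recover Crouzeix's theorem at $p=2$. We do not know
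whether $\Psi(T)\le Cn^{|1-2/p|}$ holds with an absolute constant $C$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} L.~Arnold and C.~Cuny, \emph{On the growth rate of powers of a
strongly Kreiss bounded operator on an $L^p$-space}, preprint (2023).

\bibitem{Beckner} W.~Beckner, \emph{Inequalities in Fourier analysis}, Ann. of
Math. (2) \textbf{102} (1975), 159--182.

\bibitem{BHDVW} H.~Blazhko, D.~Homza, F.~L.~Schwenninger, J.~de Vries and
M.~Wojtylak, \emph{The algebraic numerical range as a spectral set in Banach
algebras}, arXiv:2410.10678.

\bibitem{BD} F.~F.~Bonsall and J.~Duncan, \emph{Numerical Ranges of Operators on
Normed Spaces and of Elements of Normed Algebras}, Cambridge University Press,
1971.

\bibitem{Clarkson} J.~A.~Clarkson, \emph{Uniformly convex spaces}, Trans. Amer.
Math. Soc. \textbf{40} (1936), 396--414.

\bibitem{CCEL} G.~Cohen, C.~Cuny, T.~Eisner and M.~Lin, \emph{Resolvent
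conditions and growth of powers of operators}, J. Math. Anal. Appl.
\textbf{487} (2020), 124035.

\bibitem{Crouzeix} M.~Crouzeix, \emph{Numerical range and functional calculus in
Hilbert space}, J. Funct. Anal. \textbf{244} (2007), 668--690.

\bibitem{CP} M.~Crouzeix and C.~Palencia, \emph{The numerical range is a
$(1+\sqrt2)$-spectral set}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017),
649--655.

\bibitem{DD} B.~Delyon and F.~Delyon, \emph{Generalization of von Neumann's
spectral sets and integral representation of operators}, Bull. Soc. Math.
France \textbf{127} (1999), 25--41.

\bibitem{DLV} C.~Deng, E.~Lorist and M.~Veraar, \emph{Strongly Kreiss bounded
operators in UMD Banach spaces}, Semigroup Forum \textbf{108} (2024).

\bibitem{Jin} S.~Jin, \emph{The numerical range is a $2$-spectral set},
Preprints.org, manuscript 202607.1919 (2026).

\bibitem{Kania} T.~Kania, \emph{Spectral constants for algebraic numerical
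ranges}, arXiv:2609.18963.

\bibitem{LS} E.~Lorist and F.~L.~Schwenninger, \emph{A solution to Crouzeix's
conjecture}, arXiv:2608.03841.

\bibitem{Pisier} G.~Pisier, \emph{Martingales with values in uniformly convex
spaces}, Israel J. Math. \textbf{20} (1975), 326--350.

\end{thebibliography}

\end{document}
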